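\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\proj}{\mathbb P}
\newcommand{\Ol}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\loc}{Locus}
\DeclareMathOperator{\cone}{NE}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\rk}{rk}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\title{FANO BLOW-UPS ALONG A SURFACE\\ WITH LARGE PICARD NUMBER}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify the Fano manifolds of dimension at least five and Picard number at least seven which are blow-ups along a smooth surface. They are all products, and their Picard number is at most twelve. No assumption is made on the index or on the other contractions.
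\end{abstract}

\section{Introduction}

Let $X$ be a \emph{Fano manifold} of dimension $n$, that is, a smooth complex projective variety with $-K_X$ ample. A basic step towards classification is to bound its Picard number $\rho_X$. If the pseudoindex $i_X$ is at least two, the generalized Mukai inequality $\rho_X(i_X-1)\le n$, recently proved in \cite{OAI}, gives $\rho_X\le n$. It says nothing when $i_X=1$. There one expects that a large Picard number forces $X$ to be a product. In dimension four this is a theorem of Casagrande \cite{C3,C4}.

Suppose that $X$ is the blow-up of a manifold along a smooth center. If the center is a point and $n\ge3$, then $\rho_X\le3$, and Bonavero, Campana and Wi\'sniewski \cite{BCW} gave the full list. If it is a curve and $n\ge4$, then $\rho_X\le5$ by Casagrande \cite{C1}, and Tsukioka \cite{T2} classified the cases of equality. For surfaces in dimension $n\ge5$, classification results were obtained under hypotheses on the index or pseudoindex. Andreatta and Occhetta \cite{AO} treated $i_X\ge3$. Chierici and Occhetta classified the fivefolds of index two \cite{CO1} and studied pseudoindex two in higher dimension \cite{CO2}.

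\medskip
Here we remove these hypotheses. The main point is to show that, if $\rho_X\ge7$, some prime divisor of $X$ has curves spanning a subspace of $N_1(X)$ of dimension at most four. We argue by contradiction, and following \cite{BCW} we look at the extremal rays which are positive on the exceptional divisor $E$. Section \ref{start} reduces the problem to two cases:
\begin{enumerate}
\item[(a)] one of these rays is divisorial;
\item[(b)] all of them are small.
\end{enumerate}

Case (a) is excluded in Section \ref{casea} by contracting a second ray, a method which comes from \cite{T1,C1}. Case (b) is the harder one and occupies Section \ref{caseb}. We show that $-K_X-E$ is nef and find all curves on which it vanishes. It follows that the center is a del Pezzo surface, whose Picard number we bound by restricting the normal bundle to lines and conics. The idea of controlling the center through $-K_E$ is taken from \cite{CO1}. A del Pezzo center is also the key to the fourfold argument of \cite{C3}.

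In Section \ref{final} we apply the structure theorems for the Lefschetz defect \cite{C2,CRS} and obtain the following.

\begin{theorem}\label{main}
Let $X$ be a Fano manifold of dimension $n\ge5$ which is the blow-up of a smooth projective variety $X'$ along a smooth connected surface $S$. Then $\rho_X\le12$.

If $\rho_X\ge7$, then $S$ is a del Pezzo surface and $(X',S)\simeq(S\times Y',S\times\{p\})$, where $Y'$, $p$ and $d=K_S^2$ are as in the table. Conversely, each entry gives a Fano manifold.
\end{theorem}

\begin{center}\small
\begin{tabular}{|c|p{7.3cm}|c|c|c|}\hline
No. & $Y'$ & $p$ & $d$ & $\rho_X$\\ \hline\hline
(1) & $\proj^{n-2}$ & any & $1\le d\le5$ & $12-d$\\ \hline
(2) & the smooth quadric $\mathbb Q^{n-2}$ & any & $1\le d\le5$ & $12-d$\\ \hline
(3) & the blow-up of $\proj^{n-2}$ along a smooth hypersurface of degree $\le n-2$ of a hyperplane $H$ & $p\notin H$ & $1\le d\le6$ & $13-d$\\ \hline
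\end{tabular}
\end{center}

The numbers $12$ and $7$ are optimal in every dimension, and the hypothesis $n\ge5$ is necessary (Example \ref{sharp}). The theorem does not settle the general problem of large Picard numbers, even for fivefolds. Our proof needs the center to be a surface and $X'$ to be smooth.

\section{Preliminaries}

\subsection{Rational curves and contractions}

For a closed subset $Y\subset X$ let $N_1(Y,X)\subset N_1(X)$ be the span of the curves contained in $Y$. We call its dimension the \emph{rank} of $Y$ and write $\rk Y$. The \emph{degree} of a curve is its anticanonical degree.

A \emph{family} $V$ is an irreducible component of $\mathrm{RatCurves}^n(X)$, see \cite{Ko}. It has dimension at least $n-3+\deg V$. We denote by $\V$ the closure of its image in the Chow variety, by $\loc(V)$ the union of the cycles of $\V$, and by $\loc(V)_Y$ the union of those which meet $Y$. The family is \emph{unsplit} if it is proper; this always holds in degree one. Only finitely many curves of an unsplit family pass through two distinct points.

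\begin{proposition}[{\cite[IV.2.6]{Ko}}]\label{iw}
If the curves of $V$ through $x$ form a nonempty proper family, then
$$\dim\loc(V)+\dim\loc(V)_x\ge n-1+\deg V.$$
\end{proposition}

\begin{lemma}[{\cite[IV.3.13]{Ko}, \cite{ACO}}]\label{span}
Consider a proper family of connected $1$-cycles with rational components, and a closed subset $Y$. Let $Y^+$ be the union of the cycles which meet $Y$. Then $N_1(Y^+,X)$ is contained in the span of $N_1(Y,X)$ and of the components of these cycles.
\end{lemma}

The exceptional locus of a contraction of a Fano manifold is covered by contracted rational curves \cite{Ka2}. We need two further local results.

\begin{proposition}[{\cite[Theorem 1.2]{Wi}, \cite[Theorem 4.1]{AW1}}]\label{ando}
Let $\f:M\to Y$ be a birational contraction of a smooth quasi-projective variety. If $-K_M$ is $\f$-ample and all fibers have dimension at most one, then $Y$ is smooth and $\f$ is the blow-up of a smooth subvariety of codimension two.
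\end{proposition}

\begin{lemma}\label{planes}
Let $\f:X\to Y$ be a small elementary contraction with fibers of dimension at most two, and let $Z$ be a component of $\Exc(\f)$. Then $\dim Z=n-2$ and $\dim\f(Z)=n-4$. The fiber over a general point of $\f(Z)$ is a plane $\proj^2$ whose lines have degree one.
\end{lemma}

\begin{proof}
The dimensions follow from the fiber locus inequality \cite{Wi}. Cutting $Y$ by $n-4$ general very ample divisors gives a small contraction of a smooth fourfold with relatively ample anticanonical class. Its nontrivial fibers are planes with normal bundle $\Ol(-1)^{\oplus2}$ by \cite{Ka1}; see \cite{AW2} for the local statement.
\end{proof}

\subsection{The Lefschetz defect}

The \emph{Lefschetz defect} $\delta_X$ is the maximum of $\rho_X-\rk D$ over the prime divisors $D\subset X$.

\begin{theorem}[{\cite[Theorem 1.1]{C2}}]\label{four}
If $\delta_X\ge4$, then $X$ is the product of a del Pezzo surface and another Fano manifold.
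\end{theorem}

\begin{theorem}[\cite{CRS}]\label{three}
If $\delta_X=3$, there are a Fano manifold $T$ of dimension $n-2$ and divisors $D_1,D_2,D_3$ on $T$, with all $-K_T+D_i-D_j$ ample, such that $X$ is the blow-up of $\proj_T(\bigoplus\Ol(D_i))$ along three disjoint smooth irreducible subvarieties $S_1,S_2,S_3$ of codimension two which dominate $T$. Here $S_2$ and $S_3$ are the sections given by the second and third summands, and one of the following holds:
\begin{enumerate}
\item[\rm(A)] $S_1$ is the section given by the first summand;
\item[\rm(B)] $D_2=D_3=0$ and $D_1\not\equiv0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.8]{CD}}]\label{rankone}
Let $T$ be a Fano manifold with $\dim T\ge3$ and $\rho_T=3$ which contains a prime divisor of rank one. Then $T$ is obtained from a $\proj^1$-bundle over a manifold of Picard number one by blowing up a smooth divisor of a section.
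\end{theorem}

\begin{proposition}\label{program}
Let $D\subset X$ be a prime divisor with $\rk D<\rho_X$. Then one of the following holds:
\begin{enumerate}
\item[\rm(i)] some prime divisor is covered by rational curves $f$ of degree one with $D\cdot f>0$;
\item[\rm(ii)] $X$ is dominated by a family of rational curves $f$ of degree two with $D\cdot f>0$ and $[f]\notin N_1(D,X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Run a special Mori program $X=X_0\dashrightarrow\cdots\dashrightarrow X_k$ for $-D$, with rays $Q_i$ and transforms $D_i$, as in \cite[Section 2]{C2}. Assume that (i) fails. By \cite[Lemmas 2.7 and 2.8]{C2}, each $N_1(D_i,X_i)$ is a hyperplane, and it contains $Q_i$ exactly when $i<k$. Moreover the general fiber $f$ of the contraction of $Q_k$ is a rational curve of degree two. It lies in the open set where $X_k$ is isomorphic to $X$, so $D\cdot f>0$.

Choose a divisor $L$ with $L^\perp=N_1(D,X)$. Inductively, its transform $L_i$ is trivial on $Q_i$ for $i<k$, so it descends to the target of the contraction of $Q_i$. The divisors $D_i$ and $D_{i+1}$ have the same image there, so $L_{i+1}^\perp=N_1(D_{i+1},X_{i+1})$. Hence $L\cdot f=L_k\cdot f\ne0$.
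\end{proof}

\section{Getting started}\label{start}

Let $\sigma:X\to X'$ be as in Theorem \ref{main}, with exceptional divisor $E$. Let $N$ be the normal bundle of $S$ in $X'$, of rank $c=n-2\ge3$. We write $\pi:E\to S$ for the projection and $F_s\simeq\proj^{n-3}$ for its fibers. Let $\ell$ be the class of a line in a fiber, so that $E\cdot\ell=-1$, and let $R$ be the ray spanned by $\ell$.

For an irreducible curve $\Gamma\subset S$ put $E_\Gamma=\pi^{-1}(\Gamma)$. This is an irreducible variety of dimension $n-2$ and rank two. We fix an irreducible ample curve $\Gamma_0\subset S$ and put $E_0=E_{\Gamma_0}$. Every curve of $E$ which is not in a fiber meets $E_0$.

\begin{theorem}\label{key}
If $\rho_X\ge7$, then $X$ contains a prime divisor of rank at most four.
\end{theorem}

The proof ends in Section \ref{caseb}. Until then we assume, by contradiction, that
\begin{equation}\tag{$*$}
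\rho_X\ge7\quad\text{and every prime divisor of $X$ has rank at least five.}
\end{equation}

\begin{definition}
A closed subset $Y\subset X$ is \emph{thin} if $N_1(Y,X)\subset N_1(E_\Gamma,X)+U$ for some irreducible curve $\Gamma\subset S$ and some subspace $U$ of dimension at most two.

A subspace $U\subset N_1(X)$ is \emph{admissible} if $\dim U\le2$ and $E$ agrees on $U$ with a positive multiple of $-K_X$. A family $V$ is \emph{admissible} if the components of all cycles of $\V$ have their classes in one admissible subspace.
\end{definition}

A family with $E\cdot V>0$ is admissible if it is unsplit or if its class spans an extremal ray.

\begin{lemma}\label{thin}
\begin{enumerate}
\item[\rm(i)] A thin set has dimension at most $n-2$ and is disjoint from $F_s$ for general $s$.
\item[\rm(ii)] If $N_1(Y,X)$ lies in an admissible subspace, then $\dim(Y\cap E)\le1$ and $\dim Y\le2$.
\end{enumerate}
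\end{lemma}

\begin{proof}
A thin set $Y$ has rank at most four, so it contains no divisor. If $Y\cap E$ dominated $S$, then $N_1(E,X)\subset N_1(Y,X)+\mathbb R\ell$ would have dimension at most four. This proves (i).

In (ii) the subspace does not contain $\ell$, so $\pi$ is finite on $Y\cap E$. By (i) the image is not $S$, hence $\dim(Y\cap E)\le1$. Finally, $E$ is ample on $Y$.
\end{proof}

\begin{lemma}\label{types}
An admissible family $V$ is of one of two types:
\begin{enumerate}
\item[] \emph{horizontal}: $\deg V=1$, and $G=\loc(V)$ is a prime divisor with $G\cdot\ell>0$;
\item[] \emph{vertical}: $\loc(V)$ is thin.
\end{enumerate}
\end{lemma}

\begin{proof}
In the universal family over $V$ choose a component of the preimage of $E$ which dominates $V$. Let $W\subset E$ be the closure of its image. Every cycle of $\V$ meets $W$. If $W$ does not dominate $S$, then $\loc(V)$ is thin by Lemma \ref{span}.

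Suppose that $W$ dominates $S$. The set $\loc(V)_{E_0}$ is thin. So for general $s$ and every $x\in F_s$, the set $\loc(V)_x$ misses $E_0$. It contains no curve of $R$, so it meets $E$ in a finite set and has dimension at most one. It follows that $\dim W=\dim V\ge n-3+\deg V$.

If $W=E$, take a general curve $\Gamma\subset S$. Through a general point of $E_\Gamma$ there is a curve of $V$ not contained in $E$. Then the thin set $\loc(V)_{E_\Gamma}$ has dimension at least $n-1$, which is impossible. Hence $\dim W=\dim V=n-2$ and $\deg V=1$. The locus $G$ strictly contains $W$, so it is a divisor. It differs from $E$ and meets the general $F_s$, so $G\cdot\ell>0$.
\end{proof}

\begin{lemma}\label{vertical}
Let $V$ be an unsplit vertical family and $Z=\loc(V)$.
\begin{enumerate}
\item[\rm(i)] We have $\deg V=1$, $\dim Z=n-2$ and $Z\not\subset E$. Moreover $Z$ contains a curve of $R$.
\item[\rm(ii)] There is a curve $\Gamma\subset S\cap\sigma(Z)$ with $N_1(Z,X)\subset N_1(E_\Gamma,X)=\langle\ell,[V]\rangle$.
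\item[\rm(iii)] If $V'$ is another unsplit vertical family, with locus $Z'$, and $\sigma(Z)\cap\sigma(Z')\ne\emptyset$, then $\sigma_*[V]$ and $\sigma_*[V']$ are proportional.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{thin}, $\dim Z\le n-2$ and $\dim\loc(V)_x\le2$ for every $x\in Z$. Proposition \ref{iw} forces equality in both, and $\deg V=1$. The surface $\loc(V)_x$ meets $E$ in dimension exactly one, so $Z\not\subset E$. The set $Z\cap E$ has dimension $n-3\ge2$ and does not dominate $S$. Hence it contains a curve of $R$.

For each $x\in Z$, a curve in $\loc(V)_x\cap E$ maps onto one of the finitely many curves $\Gamma\subset\pi(Z\cap E)$. For this $\Gamma$ we have $N_1(E_\Gamma,X)=\langle\ell,[V]\rangle$ and $x\in\loc(V)_{E_\Gamma}$. Since $Z$ is irreducible, one $\Gamma$ works for all $x$. Lemma \ref{span} gives (ii).

Thus $\sigma(Z)$ has codimension two in $X'$, and all its curves are proportional to $\sigma_*[V]$. Since $X'$ is smooth and $n\ge5$, two subvarieties of codimension two which meet have a curve in common. This gives (iii).
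\end{proof}

The effective divisor $E$ is positive on some extremal ray. By Lemma \ref{types} no such ray is of fiber type. We are therefore in case (a) or case (b) of the Introduction.

\section{Case (a)}\label{casea}

\begin{proposition}\label{nodiv}
No divisorial extremal ray is positive on $E$.
\end{proposition}

\begin{proof}
Suppose that $R'$ is such a ray, with contraction $\f:X\to X_1$ and exceptional divisor $G$. Lemma \ref{types}, applied to a family in $R'$ covering $G$, gives $G\cdot\ell>0$. Put $E_1=\f(E)$ and $A=\f(G)\subset E_1$.

Let $\Sigma\subset A$ be the set of points whose fiber has dimension at least two. Such a fiber meets $E$ in a curve, so $\Sigma\subset\f(E_0)$. Thus $\f^{-1}(\Sigma)$ is thin and
\begin{equation}\label{sigma}
\dim\Sigma\le n-4.
\end{equation}
By Proposition \ref{ando}, away from $\Sigma$ the variety $X_1$ is smooth and $\f$ is the blow-up of $A$.

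The variety $X_1$ is $\mathbb Q$-factorial and $\cone(X_1)=\f_*\cone(X)$. Choose an extremal ray of this cone which is positive on $E_1$. It is the image of a two-dimensional face of $\cone(X)$, spanned by $R'$ and another ray $R''$. Write the contraction of this face as
$$\theta:X\stackrel{\f}{\longrightarrow}X_1\stackrel{\theta_1}{\longrightarrow}X_2.$$
The divisor $E_1$ is $\theta_1$-ample, and $\theta^{-1}(\theta(E_\Gamma))$ is thin for every $\Gamma$.

If $R''=R$, then $\theta_1$ contracts $E_1$ to dimension at most two. As $E_1$ is $\theta_1$-ample, $\theta_1$ must be of fiber type, and $X_2=\theta(E)$. Then $X_2$ has dimension at most two, and some prime divisor of $X$ has rank at most three. So $R''\ne R$.

The fibers of $\theta$ are thin and contain no curve of $R$, so they meet $E$ in dimension at most one. We record two consequences.
\begin{enumerate}
\item[(F1)] Every fiber of $\theta_1$ meets $E_1$ in dimension at most one, and has dimension at most two.
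\item[(F2)] For general $s$, a fiber of $\theta_1$ which meets $\f(F_s)$ misses $\f(E_0)$. Hence it misses $\Sigma$, meets $E_1$ in a finite set, and has dimension at most one.
\end{enumerate}

\medskip
\noindent{\bf Case 1.}\quad $\theta_1$ is of fiber type.

Then $\theta(E)=X_2$, and $\dim X_2=n-1$ by (F2). For general $\Gamma$ the set $\theta(E_\Gamma)$ has dimension $n-2$. Its preimage is thin and has dimension at least $n-1$, a contradiction.

\medskip
\noindent{\bf Case 2.}\quad $\theta_1$ is divisorial, with exceptional divisor $D$.

We have $D\ne E_1$ and $\theta_1(D)=\theta_1(D\cap E_1)$. If $\f^{-1}(D)\cap E$ did not dominate $S$, then $\theta_1(D)\subset\theta(E_\Gamma)$ for some $\Gamma$, and the strict transform of $D$ would be thin. Hence $\f^*D\cdot\ell>0$.

Since $\dim F_s\ge2$, the divisors $\f^{-1}(D)$ and $G$ meet in $F_s$. For general $s$, let $C$ be the fiber of $\theta_1$ through the image of such a point. By (F2), $C$ is one-dimensional, lies in $X_1\setminus\Sigma$, and has no component in $A$. Taking strict transforms shows that its components have positive degree, so $-K_{X_1}$ is $\theta_1$-ample. By Proposition \ref{ando}, $C$ is an irreducible curve of degree one. But $C$ meets $A$, so its strict transform in $X$ has degree at most zero, a contradiction.

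\medskip
\noindent{\bf Case 3.}\quad $\theta_1$ is small.

The locus of $R''$ contains no divisor other than possibly $G$. It does not contain $G$ either, since then $A\subset E_1$ would be covered by curves contracted by $\theta_1$, against (F2). So $R''$ is small. The map $\f$ is finite on the fibers of $R''$, which therefore have dimension at most two. Let $Z$ be a component of the locus of $R''$; it is described by Lemma \ref{planes}.

We claim that $G\cdot R''>0$. By (F1), no nontrivial fiber of $R''$ lies in $G$. So if $G\cdot R''\le0$, then $G\cdot R''=0$ and $Z\cap G=\emptyset$. Since $\f^*E_1\cdot R''>0$, we get $E\cdot R''>0$. By Lemma \ref{vertical}, $Z$ then contains a curve of $R$, which meets $G$. This proves the claim.

As $Z\not\subset G$, the set $\f(Z)$ has dimension $n-2$ and is a component of $\Exc(\theta_1)$. By (F1), $\dim\theta(Z)=n-4$. The general fiber of $Z\to\theta(Z)$ is therefore a finite union of the planes of Lemma \ref{planes}. A general such plane meets $\f^{-1}(\Sigma)$ in a finite set, since otherwise $\dim\Sigma\ge n-3$, against (\ref{sigma}).

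Let $C$ be a general line in a general plane. Then $\f(C)$ lies in $X_1\setminus\Sigma$ and has degree $1+G\cdot C\ge2$. So it moves in a family of rational curves of dimension at least $n-1$. Its small deformations are contracted by $\theta_1$, hence lie in $\f(Z)$. Their strict transforms lie in the planes above and have the same degree as $C$ with respect to $\f^*K_{X_1}$, so they are lines. But these lines depend on only $(n-4)+2$ parameters, a contradiction.
\end{proof}

\section{Case (b)}\label{caseb}

\subsection{The divisor $-K_X-E$}

\begin{lemma}\label{eone}
Let $R'$ be a small extremal ray with $E\cdot R'>0$. Then $(K_X+E)\cdot R'=0$.
\end{lemma}

\begin{proof}
The fibers of the contraction $\f$ of $R'$ have dimension at most two by Lemma \ref{thin}, so Lemma \ref{planes} applies. Let $Z$ be a component of $\Exc(\f)$ and $\Pi\simeq\proj^2$ a general fiber in $Z$. Let $V$ be the family of the lines of these planes. It is unsplit and vertical, of dimension $n-2$. We must show that $e=E\cdot V$ equals one.

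\medskip
\noindent{\bf Step 1.}\quad $E_{|\Pi}=e\lambda$ for a line $\lambda$.

Otherwise a general curve of $V$ meets $E$ in two distinct points. Their images vary in $\pi(Z\cap E)$, which has dimension at most one. Since $\dim V\ge3$, we can keep both images fixed along a complete one-parameter family of curves of $V$. This gives a $\proj^1$-bundle over a curve, mapped generically finitely to $X'$, with two distinct contracted sections. Such a surface cannot contain two negative curves.

\medskip
The lines $\lambda$ sweep out an irreducible variety $W\subset Z\cap E$ of dimension $n-3$, and $\Gamma=\pi(W)$ is a rational curve.

\medskip
\noindent{\bf Step 2.}\quad For general $s\in\Gamma$, the set $W\cap F_s$ is a hyperplane of $F_s$.

The curve $\lambda$ corresponds to a subbundle $\Ol(e)$ of the pullback of $N$ to $\lambda$. A summand of degree $a>e$ would give an effective cycle $C$ with $\lambda\equiv C+(a-e)\ell$, against the extremality of $R'$. So $e$ is the largest degree of a summand.

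Let $N^+$ be the sum of the summands of largest degree of $N$ on the normalization of $\Gamma$, and let $j$ be its rank. The bundle of lines in $N^+$ is $\proj^1\times\proj^{j-1}$, and every $\lambda$ is the image of some $\proj^1\times\{\mathrm{pt}\}$. Hence the image of $\proj^1\times\proj^{j-1}$ in $E_\Gamma$ contains $W$ and is contained in $\Exc(\f)$. In particular $j\ge n-3$. If $j=n-2$, then $E_\Gamma$ is a component of $\Exc(\f)$. It then contains a contracted plane, against Lemma \ref{thin}. So $j=n-3$, as required.

\medskip
\noindent{\bf Step 3.}\quad $e=1$.

Take a general line $L\subset W\cap F_s$; this is possible because $n-4\ge1$. For general $x\in L$, the curves of $V$ through $x$ are the lines through $x$ in a plane $\Pi$. These pointed curves form a surface in the universal family over $V$. Let $B$ be the normalization of its closure. We have a map $B\to L$ with general fiber $\proj^1$, a $\proj^1$-bundle $p:\mathcal U\to B$ with a section $\Theta$, and an evaluation $u:\mathcal U\to X$ with $u(\Theta)=L$.

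Let $M$ be the conormal bundle of $\Theta\simeq B$. It has degree one on a general fiber of $B\to L$. It has positive degree on each component of each fiber, because $u$ contracts the corresponding section of a ruled surface whose image is a surface. Hence all fibers are irreducible and reduced. They have arithmetic genus zero, so $B\to L$ is a $\proj^1$-bundle.

By Step 1 we can write $u^*E=e\Theta+p^*D$, where $D$ is effective and supported on the curves contained in $E$. Let $\Phi$ be a fiber of $B\to L$. Restricting to $\Theta$ and using $E\cdot L=-1$ gives
$$-\Phi\equiv-eM+D.$$
By Lemma \ref{thin}(ii), $D$ contains no fiber. It meets a general fiber only at the point corresponding to $\lambda$, and $D\cdot\Phi=e$. So $D=eD_0$ for a section $D_0$. Then $1=\Phi\cdot D_0=e(M-D_0)\cdot D_0$, and $e=1$.
\end{proof}

By Proposition \ref{nodiv} and Lemma \ref{eone}, the divisor $-K_X-E$ is nef. Let $\tau\ne0$ be the face of $\cone(X)$ on which it vanishes. We call a rational curve of degree one with class in $\tau$ a \emph{$\tau$-line}. Equivalently, it is a rational curve of degree one which is positive on $E$.

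The image of a $\tau$-line in $X'$ has degree $n-2$, and its intersection number with $E$ is one. So Lemma \ref{vertical}(iii) takes the following form:
\begin{equation}\label{disjoint}
\begin{minipage}{0.85\textwidth}
if two vertical families of $\tau$-lines have loci $Z$ and $Z'$ with $\sigma(Z)\cap\sigma(Z')\ne\emptyset$, then they have the same class.
\end{minipage}
\end{equation}
There might still be horizontal families whose class is not extremal. We exclude them in two steps.

\begin{lemma}\label{unique}
All horizontal families have the same class.
\end{lemma}

\begin{proof}
Let $V,V'$ be horizontal, with classes $h\ne h'$ and loci $G,G'$. The classes $\ell,h,h'$ are linearly independent. The points joined to $E_0$ by a chain of at most two curves of $V$ and $V'$ form a thin set. So for general $s$, the chains of length at most two starting from $F_s$ miss $E_0$. They therefore meet $E$ only in a finite union $F$ of fibers of $\pi$.

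Choose a one-parameter family of curves of $V$ through the points of a curve in $G\cap F_s$. This gives a ruled surface $P$, a section $C_0$, and a map $u:P\to X$ sending $C_0$ onto a curve of $F_s$. No fiber of $P$ maps into $E$, and $E\cdot h=1$. Hence $u^*E=C_0$ and $C_0^2<0$.

Since $G'\cdot u_*C_0>0$, there is an irreducible curve $C\ne C_0$ in $P$ which meets $C_0$ and is mapped into $G'$. Its image is a curve not contained in $E$. This curve lies in $\loc(V)_{F_s}\cap\loc(V')_F$. By Lemma \ref{span} its class is in $\langle\ell,h\rangle\cap\langle\ell,h'\rangle=\mathbb R\ell$. So it is contained in $E$, a contradiction.
\end{proof}

\begin{proposition}\label{nohor}
There is no horizontal family.
\end{proposition}

\begin{proof}
Suppose there is one, with class $h$ and locus $G$. Let $\ell'$ be the class of a $\tau$-line in an extremal ray of $\tau$. This ray is small, so $h\ne\ell'$, and $U=\langle h,\ell'\rangle$ is admissible. By Lemma \ref{vertical}(i) the locus of $\ell'$ meets $G$. So there is a stable map $C\cup C'\to X$ with $[C]=h$ and $[C']=\ell'$.

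Let $\mathcal M$ be a component of the space of stable maps through this point. It has dimension at least $n-1$. The maps with reducible domain have a component $\mathcal B\subset\mathcal M$ of codimension at most one through the same point. The nodes of the maps in $\mathcal B$ lie in the locus $Z$ of a vertical family of class $\ell'$. By Lemma \ref{vertical}(ii), $h\notin N_1(Z,X)$.

Let $P$ be the family of pairs $(C,y)$, where $C$ is the component of class $h$ of a map in $\mathcal B$ and $y$ is the node. Let $G_0$ be the closure of the union of these curves $C$. Through a point outside $Z$ there are only finitely many curves of class $h$ meeting $Z$, because $h\notin N_1(Z,X)$ and these curves are unsplit. Hence $\dim G_0=\dim P+1$. The set $G_0$ is thin, so $\dim P\le n-3$. The curves of class $\ell'$ through a point depend on at most one parameter, so $\dim\mathcal B\le n-2$.

All these inequalities must be equalities. Thus $\dim G_0=n-2$, and for general $(C,y)\in P$ the attached curves $C'$ sweep out a surface $\Pi$. Also $\mathcal B\ne\mathcal M$, so the general map in $\mathcal M$ is an irreducible curve of class $h+\ell'$. Let $V$ be a family containing these curves.

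The family $V$ is admissible. Indeed, a nonintegral cycle of $\V$ consists of two $\tau$-lines which meet. If one has class $h$, the other has class $\ell'$. Otherwise both are vertical by Lemma \ref{unique}, and both have class $(h+\ell')/2$ by (\ref{disjoint}).

Since $\deg V=2$, Lemma \ref{types} gives $\dim\loc(V)\le n-2$. So the irreducible set $\loc(V)$ equals $G_0$, and $\Pi\subset G_0$. Every point of $\Pi$ therefore lies on a curve of class $h$, and no such curve is contained in $\Pi$. These curves sweep out a set of dimension at least three, all of whose curves have class in $U$. This contradicts Lemma \ref{thin}(ii).
\end{proof}

\begin{corollary}\label{exc}
The exceptional locus of the contraction $\psi$ of $\tau$ is the union of the loci of finitely many vertical families of $\tau$-lines. In particular it misses the general $F_s$ and contains no $E_\Gamma$.
\end{corollary}

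\begin{proof}
Let $C$ be a rational curve with class in $\tau$, and $x\in C$. It is enough to show that $x$ lies on a $\tau$-line proportional to $C$. We use induction on $\deg C$.

Let $V$ be a family containing $C$. Two components of a nonintegral cycle of $\V$ which meet are proportional, by induction, Proposition \ref{nohor} and (\ref{disjoint}). So all components are proportional to $C$. Thus $V$ is admissible, and hence vertical. If the curves of $V$ through $x$ form a proper family, Proposition \ref{iw} and Lemma \ref{thin} give $\deg C=1$. Otherwise $x$ lies on a component of smaller degree, and induction applies.

The last assertion follows from Lemmas \ref{thin}(i) and \ref{vertical}(i).
\end{proof}

\subsection{The surface $S$}

\begin{proposition}\label{dp}
$S$ is a del Pezzo surface with $\rho_S\le5$.
\end{proposition}

\begin{proof}
The divisor $-K_E=(-\sigma^*K_{X'}-cE)_{|E}$ is nef. By Corollary \ref{exc} it is big on every $E_\Gamma$, so
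$$0<(-K_E)^c\cdot E_\Gamma=c^c(-K_{X'}-\det N)\cdot\Gamma=c^c(-K_S\cdot\Gamma).$$
Thus $-K_S$ is strictly nef, and therefore ample \cite{Ma}.

Let $\Gamma\subset S$ be a smooth rational curve. Write $N_{|\Gamma}=\bigoplus\Ol(a_i)$, and put $a=\max a_i$ and $m(\Gamma)=\sum(a-a_i)$. A summand $\Ol(a)$ defines a section $C\subset E$ over $\Gamma$, and
\begin{equation}\label{section}
0\le-K_E\cdot C=-K_S\cdot\Gamma-m(\Gamma).
\end{equation}
The residue of $m(\Gamma)$ modulo $c$ is $\mu(\Gamma)$, where $\mu:\mathrm{Pic}(S)\to\mathbb Z/c$ is the homomorphism $D\mapsto-\det N\cdot D$.

By (\ref{section}), $m\le1$ on $(-1)$-curves. For a general fiber of a conic bundle on $S$ the inequality (\ref{section}) is strict, by Corollary \ref{exc}. So $m\le1$ there too. Two $(-1)$-curves with intersection number one add up to the class of such a fiber. Since $c\ge3$, they cannot both have $\mu=1$.

Assume that $\rho_S\ge6$. We claim that $m=0$ on all $(-1)$-curves. Otherwise write $S$ as a blow-up of $\proj^2$, with line class $H$ and exceptional curves $e_1,\dots,e_k$, where $k\ge5$ and $\mu(e_1)=1$. Put $l_{ij}=H-e_i-e_j$. Each $l_{1j}$ meets $e_1$ once, so $\mu(l_{1j})=0$. Hence $\mu(e_j)=\mu(H)-1$ for all $j\ge2$.
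\begin{itemize}
\item If this common value is $0$, then $\mu(l_{23})=\mu(l_{45})=1$, while $l_{23}\cdot l_{45}=1$.
\item If it is $1$, then the $(-1)$-curve $2H-e_1-\dots-e_5$ has $\mu=-1$. But it meets $e_1$ once, so it must have $\mu=0$.
\end{itemize}
Both cases are impossible, which proves the claim.

Now let $q:S\to\proj^1$ be the conic bundle of class $H-e_1$. On every smooth fiber we have $m\le2$ and $\mu=0$, so $m=0$. Thus $\mathcal End(N)$ is trivial on all fibers of $q$, including the reducible ones, and is a pullback from $\proj^1$. It is trivial on the section $e_1$, so it is trivial. Its global sections then form a matrix algebra, and $N$ is a sum of copies of one line bundle. Hence $E\simeq S\times\proj^{n-3}$ is Fano. But $E$ contains curves with class in $\tau$, and these are trivial on $K_E$. This contradiction shows that $\rho_S\le5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
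By Proposition \ref{dp}, $\rk E\le6<\rho_X$. Apply Proposition \ref{program} to $E$. Its first alternative would give a horizontal family. So there is a dominating family $V$ of degree two with $E\cdot V>0$ and $[V]\notin N_1(E,X)$.

Choose a vertical family of $\tau$-lines, with class $\ell'$ and locus $Z$, and a curve $\Gamma\subset\sigma(Z)$ as in Lemma \ref{vertical}(ii). Let $C_1+C_2$ be a nonintegral cycle of $\V$ meeting $E_\Gamma$, with $E\cdot C_1>0$. Then $C_1$ is a $\tau$-line.

By Proposition \ref{nohor} and Lemma \ref{vertical}(ii), the classes of all $\tau$-lines lie in $N_1(E,X)$. Hence $[C_2]\notin N_1(E,X)$. So $C_2$ is neither a $\tau$-line nor contained in $E$, and it is disjoint from $E$. Therefore $C_1$ meets $E_\Gamma$, and $[C_1]=\ell'$ by (\ref{disjoint}). By Lemma \ref{span}, all curves of $\loc(V)_{E_\Gamma}$ have class in $\langle\ell,\ell',[V]\rangle$. This set is therefore thin.

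On the other hand, a general point of $E_\Gamma$ lies on no $\tau$-line, by Corollary \ref{exc}. A cycle of $\V$ through it is thus an irreducible curve, and it is not contained in $E$. So $\dim\loc(V)_{E_\Gamma}\ge n-1$. This contradicts Lemma \ref{thin}, and shows that $(*)$ is impossible.
\end{proof}

\section{Classification of $(X',S)$}\label{final}

We no longer assume $(*)$.

\begin{lemma}\label{two}
Let $Y\subset E$ be an irreducible closed union of fibers of $\pi$. Two disjoint nonzero effective Cartier divisors on $Y$ both have degree zero on the lines in the fibers.
\end{lemma}

\begin{proof}
Both degrees are nonnegative. If the first is positive, the first divisor contains a hypersurface of every fiber in $Y$. The second divisor contains a hypersurface of some fiber. These hypersurfaces meet, since $n-3\ge2$.
\end{proof}

\begin{proposition}\label{split}
If $\rho_X\ge7$, then $X$ is the product of a del Pezzo surface and another Fano manifold.
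\end{proposition}

\begin{proof}
Theorem \ref{key} gives $\delta_X\ge\rho_X-4\ge3$. By Theorem \ref{four} we may assume that $\delta_X=3$ and $\rho_X=7$. Let $f:X\to T$ be as in Theorem \ref{three}, so that $\rho_T=3$. Let $G_i\subset X$ be the exceptional divisor over $S_i$.

Suppose that $f(E)=T$. Since $\dim T\ge3$, the map $f$ is finite on the fibers $F_s$, and the divisors $f(F_s)$ cover $T$. They all meet a fixed complete intersection curve. Lemma \ref{span}, applied to the images of the lines in the $F_s$, gives $\rho_T\le2$. So $f(E)\ne T$.

The kernel of $f_*$ is spanned by curves in a general fiber, so $E$ is trivial on it. Hence $f$ is finite on each $F_s$, and $E=f^{-1}(D)$, where $D=f(E)=f(F_s)$ is a prime divisor of rank one in $T$.

The disjoint divisors $G_i$ all meet $E$. By Lemma \ref{two}, $G_i\cdot\ell=0$, so $G_i\cap E$ is a union of fibers of $\pi$. Suppose that $S_i$ is the section given by the $i$-th summand, and let $\{i,j,k\}=\{1,2,3\}$. Then $G_i\simeq\proj_T(\Ol(D_j)\oplus\Ol(D_k))$. This bundle has two disjoint sections whose difference is the pullback of $D_j-D_k$. Lemma \ref{two}, applied to $G_i\cap E$, gives $(D_j-D_k)\cdot f_*\ell=0$. In both (A) and (B) it follows that all differences $D_j-D_k$ vanish on $f_*\ell$.

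By Theorem \ref{rankone}, $T$ is a conic bundle over a manifold of Picard number one. The two components of a reducible fiber have degree one and span the contracted classes. The differences $D_j-D_k$ vanish on them, because $-K_T\pm(D_j-D_k)$ are ample. The class $f_*\ell$ is not contracted, because $D$ has rank one and dimension at least two. So these three classes span $N_1(T)$, and $D_1\equiv D_2\equiv D_3$.

This excludes (B). In case (A), $X$ is the product of $T$ and the blow-up of $\proj^2$ at three non-collinear points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho_X\ge7$, and write $X=S_0\times Y$ as in Proposition \ref{split}. The extremal ray $R$ comes from one of the factors. It does not come from the surface $S_0$, because $\sigma$ is birational with nontrivial fibers of dimension $n-3\ge2$. So $\sigma=\mathrm{id}\times\sigma_Y$ for a contraction $\sigma_Y:Y\to Y'$. Since $X'=S_0\times Y'$ is smooth and the center is a connected surface, $Y'$ is smooth, $S=S_0\times\{p\}$, and $\sigma_Y$ is the blow-up of $p$.

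By \cite[Th\'eor\`eme 1]{BCW}, the pairs $(Y',p)$ of dimension $n-2\ge3$ whose blow-up is Fano are exactly those in the table. Finally $\rho_X=(10-d)+\rho_Y$, with $\rho_Y=2$ in cases (1) and (2), and $\rho_Y=3$ in case (3). This gives the ranges for $d$ and the bound $\rho_X\le12$. The converse holds because a product of Fano manifolds is Fano.
\end{proof}

\begin{example}\label{sharp}
Case (3) with $d=1$ has $\rho_X=12$ for every $n\ge5$.

For every $n\ge5$ there is a Fano manifold $X_1$ of dimension $n-1$ and Picard number five which is a blow-up along a smooth rational curve \cite{C1,T2}. Then $X=\proj^1\times X_1$ has $\rho_X=6$ and is a blow-up along $S=\proj^1\times\proj^1$. It is not the product of $S$ and the blow-up of a point, since such a Fano product has Picard number at most five. So the threshold $7$ cannot be lowered.

In dimension four the statement fails. A suitable cubic fourfold blown up along eight planes is a Fano manifold of Picard number nine which is not a product \cite{Se}.
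\end{example}

\begin{thebibliography}{99}\small
\bibitem{ACO} M. Andreatta, E. Chierici and G. Occhetta, Generalized Mukai conjecture for special Fano varieties, Cent. Eur. J. Math. 2 (2004).
\bibitem{AO} M. Andreatta and G. Occhetta, Fano manifolds with long extremal rays, Asian J. Math. 9 (2005).
\bibitem{AW1} M. Andreatta and J. A. Wi\'sniewski, A view on contractions of higher dimensional varieties, Proc. Sympos. Pure Math. 62, Part 1, 1997.
\bibitem{AW2} M. Andreatta and J. A. Wi\'sniewski, On contractions of smooth varieties, J. Algebraic Geom. 7 (1998).
\bibitem{BCW} L. Bonavero, F. Campana and J. A. Wi\'sniewski, Vari\'et\'es projectives complexes dont l'\'eclat\'ee en un point est de Fano, C. R. Math. Acad. Sci. Paris 334 (2002).
\bibitem{C1} C. Casagrande, On Fano manifolds with a birational contraction sending a divisor to a curve, Michigan Math. J. 58 (2009).
\bibitem{C2} C. Casagrande, On the Picard number of divisors in Fano manifolds, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).
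\bibitem{C3} C. Casagrande, Fano 4-folds with $b_2>12$ are products of surfaces, Invent. Math. 236 (2024).
\bibitem{C4} C. Casagrande, Towards the classification of Fano 4-folds with $b_2\ge7$, arXiv:2508.21207.
\bibitem{CD} C. Casagrande and S. Druel, Locally unsplit families of rational curves of large anticanonical degree on Fano manifolds, Int. Math. Res. Not. (2015).
\bibitem{CRS} C. Casagrande, E. A. Romano and S. A. Secci, Fano manifolds with Lefschetz defect 3, J. Math. Pures Appl. 163 (2022); version with corrigendum, arXiv:2201.02413.
\bibitem{CO1} E. Chierici and G. Occhetta, Fano fivefolds of index two with blow-up structure, arXiv:math/0607034.
\bibitem{CO2} E. Chierici and G. Occhetta, Fano manifolds and blow-ups of low-dimensional subvarieties, arXiv:0709.3200.
\bibitem{Ka1} Y. Kawamata, Small contractions of four dimensional algebraic manifolds, Math. Ann. 284 (1989).
\bibitem{Ka2} Y. Kawamata, On the length of an extremal rational curve, Invent. Math. 105 (1991).
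\bibitem{Ko} J. Koll\'ar, Rational curves on algebraic varieties, Springer, 1996.
\bibitem{Ma} H. Maeda, A criterion for a smooth surface to be Del Pezzo, Math. Proc. Cambridge Philos. Soc. 113 (1993).
\bibitem{OAI} OpenAI, The generalized Mukai conjecture, preprint, 2026, github.com/openai/math.
\bibitem{Se} S. A. Secci, The blow-up of the cubic fourfold along eight planes is Fano, arXiv:2610.25532.
\bibitem{T1} T. Tsukioka, Classification of Fano manifolds containing a negative divisor isomorphic to projective space, Geom. Dedicata 123 (2006).
\bibitem{T2} T. Tsukioka, Fano manifolds obt
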